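\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\HS}{{\rm HS}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\noindent{\it Proof.--}\ }{\hfill$\square$\medskip}

\begin{document}

\title{Semiclassical passive imaging\\ without the long time Egorov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a damped wave equation is driven by noise, the time correlation of the
field resembles the Green's function. Y.~Colin de Verdi\`ere proved that, at
high frequency, this correlation is the propagator composed with an explicit
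pseudodifferential operator. The remainder is small in Hilbert--Schmidt norm
and, if the damping is strong, pointwise. His proof uses an Egorov theorem to
all orders for logarithmically long times. We give a short proof of both
estimates from one exact identity, which involves only the principal symbol.
The pointwise estimate comes from a bound which improves itself. The proof also
gives smaller remainders and needs less damping.
\end{abstract}

\section*{Introduction}

Two receivers which record nothing but noise still carry information about the
medium between them: the time correlation of the two records approximates the
Green's function. This was shown in acoustics by Lobkis and Weaver \cite{LW} and
in seismology by Campillo and Paul \cite{CP}; see \cite{BGP} for a mathematical
study.

Colin de Verdi\`ere \cite{CdV} treated sources which need be neither homogeneous
nor isotropic, and whose correlation length is comparable to the wavelength
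$\eps$. His main result \cite[Theorem 4.2]{CdV} states that the correlation
operator is
\[ C(\tau)=\Omega(\tau)\Op(\pi)+R ~.\]
Here $\Omega$ is the damped propagator, and $\pi$ is obtained by integrating the
power spectrum of the source along the past of each ray. The remainder $R$ is
smaller than the natural size $\eps^{-d/2}$ by a power of $\eps$. This holds in
Hilbert--Schmidt norm and, for strong attenuation, pointwise away from caustics.

The correlation is an integral over all $t\geq0$ of operators of the form
$\Omega(\tau+t)Q\Omega^\star(t)$. In \cite{CdV}, the operator
$\Omega(t)Q\Omega^\star(t)$ is expanded to all orders in $\eps$, up to times
proportional to $|\log\eps|$. This requires an extension of the long time Egorov
theorem of Bambusi--Graffi--Paul \cite{BaGP} and Bouzouina--Robert \cite{BR},
with uniform bounds for a whole hierarchy of transport equations and with $C^k$
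remainders. The proof also uses a functional calculus for the non-self-adjoint
Hamiltonian, and the precise decay rate of $\Omega(t)$. Long time Egorov theorems
on manifolds \cite{DG} and with damping \cite{Le} have been written out since,
but we know of no other approach to the correlation theorem. The later survey
\cite{CdV2} refers to \cite{CdV} for the proof.

Our proof uses none of these three ingredients. The integral over $t$ inverts a
Lyapunov operator, and the first order commutator formula then gives an exact
identity for it. The Hilbert--Schmidt estimate follows at once. For the pointwise
estimate a first order formula looks insufficient, since it gains at most $\eps$
while the Sobolev embedding loses $\eps^{-d/2}$. However, {\it the error term in
the identity has the same form as the integral we started from}. So the identity
turns a crude bound into a better one, and after finitely many steps the loss is
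gone. No lower order symbol is ever constructed.

We quote only textbook material: the pseudodifferential calculus, and the WKB form
of the propagator at a {\it fixed} time. We obtain the whole of
\cite[Theorem 4.2]{CdV} with better exponents. We also get a pointwise estimate
under the condition $k>d\Lambda/2$, instead of $k>2d\Lambda$, on the attenuation
$k$ and the Lyapunov exponent $\Lambda$.

Several ideas are borrowed. The model, the symbol $\pi$, the integral formula for
the correlation, and the use of powers of the Hamiltonian to control Sobolev norms
are from \cite{CdV}. The Lyapunov equation for a stationary covariance is classical
\cite[Chap.~11]{DZ}. Our identity is a stationary form of the usual Duhamel
argument for Egorov's theorem; see Galkowski--Zworski \cite{GZ} for that argument
in Hilbert--Schmidt norm. Lemma \ref{lemm:transport} is a form of the standard
bound on derivatives of a flow \cite{BR}, and gaining one power of $\eps$ at a time
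is familiar from the propagation of singularities. The new point is Proposition
\ref{prop:apriori}, which makes the first order identity sufficient for the whole
theorem.

\vskip0.4cm
\centerline{\bf Contents}
\begin{itemize}
\item Section \ref{sec:general} describes the model and expresses the correlation
through a Lyapunov equation.
\item Section \ref{sec:transport} studies the classical transport and derives the
basic identity.
\item Section \ref{sec:main} states and proves the main result.
\item Appendices A and B state the standard facts which we quote.
\end{itemize}

\section{A formula for the correlation}\label{sec:general}
{\it\small We recall the setting of \cite[Sections 1.1 and 4.2]{CdV} and compute
the correlation exactly.}

\subsection{Semiclassical assumptions}\label{ss:assumptions}

Let $X$ be a compact manifold without boundary, of dimension $d$, with a smooth
measure $|dx|$. We write $\Op$ for the $\eps$-Weyl quantisation (Appendix A),
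$[Q](x,y)$ for the kernel of an operator $Q$, and $\cH^r$ for the semiclassical
Sobolev spaces. Throughout, $\eps$ is small and constants do not depend on it.
We consider the equation
\[ u_t+\frac{i}{\eps}\hat H u=f \]
under the following assumptions.
\begin{itemize}
\item[(A1)] {\bf Hamiltonian.} $\hat H=\Op(H_0+\eps H_1)$. The symbol $H_0$ is
real, of degree $m>0$, and $H_0\geq C^{-1}\langle\xi\rangle^m-C$. The symbol $H_1$
has degree $m-1$, and $h_1:=\Im H_1\leq -k<0$.
\item[(A2)] {\bf Attenuation.} $\Omega(t)=\exp(-it\hat H/\eps)$, $t\geq 0$, is a
strongly continuous semigroup on $L^2(X)$, and
$\|\Omega(t)\|\leq Ce^{-t/T_{\rm att}}$ for some constant $T_{\rm att}>0$.
\item[(A3)] {\bf Source.} $f=\Op(l(x,\xi,\omega))w$, where $w$ is a white noise on
$X\times\R$. The partial Fourier transform
\[ l_\sigma(x,\xi)=\frac1{2\pi}\int e^{i\sigma\omega}l(x,\xi,\omega)\,d\omega \]
is smooth in $(x,\xi,\sigma)$ and supported in $Z\times\,]-T_0,T_0[$, where
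$Z=H_0^{-1}(I)$ for a compact interval $I$.
\end{itemize}

\begin{rem}
{\rm (A2)} is a standing assumption of \cite[Section 1.1]{CdV}, needed to define
the field $u$. The value of $T_{\rm att}$ plays no role below. If $h_1$ has degree
at most $1$, in particular if $m\leq2$, then {\rm (A2)} follows from {\rm (A1)}:
the sharp G{\aa}rding inequality gives $\Op(h_1)\leq-k/2$, so
$-i\hat H/\eps+k/2$ and its adjoint are dissipative.
\end{rem}

Since $\Omega(t)$ commutes with $\hat H^N$, the elliptic estimate (F5) of
Appendix A and duality give
\begin{equation}\label{equ:sobolev}
\|\Omega(t)\|_{\cH^r\to\cH^r}+\|\Omega^\star(t)\|_{\cH^{-r}\to\cH^{-r}}
\leq C_re^{-t/T_{\rm att}},\qquad r=0,m,2m,\dots
\end{equation}

\subsection{The Lyapunov equation}

For $\tau\geq0$ and an operator $Q$ with smooth kernel, put
\[ \Gamma_\tau(Q)=\int_0^\infty\Omega(\tau+t)\,Q\,\Omega^\star(t)\,dt ~.\]
By (\ref{equ:sobolev}), this integral converges, and may be differentiated, in the
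space of smooth kernels. Integrating
$\frac{d}{dt}\,\Omega(\tau+t)Q\Omega^\star(t)$ from $0$ to $\infty$ gives
\begin{equation}\label{equ:lyap}
\Omega(\tau)Q=\Gamma_\tau\Big(\frac i\eps\big(\hat HQ-Q\hat H^\star\big)\Big)~.
\end{equation}

The field is the causal solution $u(t)=\int_0^\infty\Omega(s)f(t-s)\,ds$, and its
{\it correlation} is the operator
$C(\tau)=\E\big(|u(0)\rangle\langle u(-\tau)|\big)$.

\begin{lemm}\label{lemm:corr}
For $\tau>2T_0\eps$,
\[ C(\tau)=\int_{-2T_0}^{2T_0}\Gamma_{\tau-\eps\sigma}(K_\sigma)\,d\sigma,
\qquad\text{where}\quad
K_\sigma=\int\Op(l_{\sigma+\theta})\Op(l_\theta)^\star\,d\theta ~.\]
\end{lemm}
\begin{demo}
We have $f(t)=\eps^{-1}\int\Op(l_{(t-s)/\eps})w(s)\,ds$. Therefore
$\E\big(|f(t)\rangle\langle f(t')|\big)=\eps^{-1}K_{(t-t')/\eps}$, and
\[ C(\tau)=\frac1\eps\int_0^\infty\!\!\int_0^\infty
\Omega(s)\,K_{(\tau+t-s)/\eps}\,\Omega^\star(t)\,ds\,dt ~.\]
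Put $s=\tau+t-\eps\sigma$, and note that $K_\sigma=0$ for $|\sigma|\geq2T_0$.
\end{demo}

\section{Transport along the rays}\label{sec:transport}
{\it\small We bound the derivatives of a symbol carried by the damped flow, and we
insert this symbol into Equation (\ref{equ:lyap}).}

\subsection{Lyapunov exponent and Ehrenfest time}

Let $V=\{H_0,\cdot\}$ be the Hamiltonian vector field of $H_0$. Its flow $\Phi_t$
preserves the compact set $Z$. As in \cite{CdV}, let $\Lambda>0$ be any number such
that $\|d\Phi_t\|\leq Ce^{\Lambda t}$ on $Z$ for $t\geq0$, and put
\[ T_\gamma=\Big(\frac12-\gamma\Big)\frac{|\log\eps|}{\Lambda},
\qquad 0<\gamma<\frac12 ~.\]
A symplectic matrix has the same norm as its inverse, so we also have
$\|d\Phi_{-t}\|\leq Ce^{\Lambda t}$ on $Z$. The damped transport is
\[ P_ta=\exp\Big(2\int_{-t}^0h_1\circ\Phi_s\,ds\Big)\,\Phi_{-t}^*a ~.\]
It solves $\partial_tP_ta=-DP_ta$, where $D=V-2h_1$.

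\begin{lemm}\label{lemm:transport}
If $a$ is smooth and supported in $Z$, so is $P_ta$, and for all $n\geq0$ and
$t\geq0$,
\[ \|P_ta\|_{C^n}\leq C_n\,e^{(n\Lambda-2k)t}\,\|a\|_{C^n} ~.\]
\end{lemm}
\begin{demo}
The same formulae define $P_t$ and $D$ on covariant tensors, with $V$ acting as a
Lie derivative. On $n$-tensors supported in $Z$, $P_t$ multiplies the sup norm by
at most $C_ne^{(n\Lambda-2k)t}$. In particular the case $n=0$ holds.

Fix a connection $\nabla$ on the manifold $T^\star X$. By the Leibniz rule,
$[D,\nabla]$ has order $0$, so $[D,\nabla^n]$ has order at most $n-1$. Duhamel's
formula gives
\[ \nabla^nP_ta=P_t\nabla^na+\int_0^tP_{t-s}\,[D,\nabla^n]\,P_sa\,ds ~.\]
By induction on $n$, the integrand is at most
$Ce^{(n\Lambda-2k)t}e^{-\Lambda s}\|a\|_{C^{n-1}}$, and $e^{-\Lambda s}$ is
integrable.
\end{demo}

We keep track of how fast a symbol oscillates. Fix $\delta\in\,]0,\frac12[$.

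\begin{defi}\label{defi:scale}
Let $1\leq\lambda\leq\eps^{-\delta}$. We write $a\in S(\lambda)$ if $a$ is supported
in $Z$ and $\|a\|_{C^n}\leq C_n\lambda^n$ for all $n$. We write $Q\in\Psi(\lambda)$
if, for some $a\in S(\lambda)$, the operator $Q-\Op(a)$ is {\rm negligible}, that
is, its kernel is $O(\eps^\infty)$ in $C^\infty(X\times X)$.
\end{defi}
Here $a$, $Q$ and $\lambda$ are families, depending on $\eps$ and possibly on other
parameters such as a time. All constants are required to be uniform in these
parameters.

\subsection{The basic identity}

The error in the first order commutator formula is
\[ E(a)=\frac i\eps\big(\hat H\Op(a)-\Op(a)\hat H^\star\big)-\Op(Da) ~.\]
For $a\in S(\lambda)$ it lies in $\eps\lambda^2\Psi(\lambda)$, by (F4). Put
$\lambda_t=\lambda e^{\Lambda t}$. As long as $\lambda_t\leq\eps^{-\delta}$,
Lemma \ref{lemm:transport} then gives
\begin{equation}\label{equ:sizes}
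\Op(P_ta)\in e^{-2kt}\,\Psi(\lambda_t),\qquad
E(P_ta)\in\eps\lambda_t^2\,e^{-2kt}\,\Psi(\lambda_t)~.
\end{equation}

\begin{lemm}
For $a$ smooth and supported in $Z$, and $T\geq0$,
\begin{equation}\label{equ:basic}
\Gamma_\tau(\Op(a))=\int_0^T\Omega(\tau)\Op(P_ta)\,dt
+\Gamma_\tau(\Op(P_Ta))-\int_0^T\Gamma_\tau(E(P_ta))\,dt ~.
\end{equation}
\end{lemm}
\begin{demo}
For $Q=\Op(P_ta)$, Equation (\ref{equ:lyap}) reads
\[ \Omega(\tau)\Op(P_ta)=-\partial_t\,\Gamma_\tau(\Op(P_ta))+\Gamma_\tau(E(P_ta))~.\]
Integrate from $0$ to $T$.
\end{demo}

\section{Asymptotics of the correlation}\label{sec:main}
{\it\small We use the identity (\ref{equ:basic}) twice: first to bound
$\Gamma_\tau$, then to extract its main term.}

\subsection{Main result}

Let $q(x,\xi)=|l|^2(x,\xi,-H_0(x,\xi))$. Since $H_0$ is constant along rays, the
symbol of \cite{CdV} is $\pi=\int_0^{T_\gamma}P_tq\,dt$. Explicitly, with
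$z=(x,\xi)$,
\[ \pi(z)=\int_0^{T_\gamma}\exp\Big(2\int_{-t}^0h_1(\Phi_s(z))\,ds\Big)\,
|l|^2\big(\Phi_{-t}(z),-H_0(z)\big)\,dt ~.\]
A triple $(A,B,\tau)$ is {\it generic} if $A$ and $B$ are not conjugate along any
ray in $Z$ going from $B$ to $A$ in time $\tau$. Generic triples form an open set
(Appendix B).

\begin{theo}\label{theo:main}
Assume {\rm (A1)--(A3)} and let $0<\gamma<\frac12$. Then $\pi$ is supported in
$H_0^{-1}(I)$ and belongs to $S^{-\infty}_{1/2-\gamma}$, that is,
$\|\pi\|_{C^n}=O(\eps^{-n(1/2-\gamma)})$ for all $n$. For $\tau>0$, the remainder
$R=C(\tau)-\Omega(\tau)\Op(\pi)$ satisfies the following estimates.
\begin{enumerate}
\item {\bf [Any attenuation]} Locally uniformly in $\tau$,
\begin{equation}\label{equ:hs}
\|R\|_\HS\leq C\eps^{-d/2}\big(\eps+e^{-2kT_\gamma}\big)~,
\end{equation}
while $\|\Omega(\tau)\Op(\pi)\|_\HS$ is of exact order $\eps^{-d/2}$ unless
$\pi\equiv0$. In particular,
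\[ \|R\|_\HS=O(\eps^{2\gamma_1-d/2})\qquad\text{for}\quad
\gamma=\gamma_1:=\frac{k}{2(\Lambda+k)} ~.\]
\item {\bf [Strong attenuation]} If $d<p<2k/\Lambda$, then, locally uniformly on the
set of generic triples,
\begin{equation}\label{equ:point}
|[R](A,B)|\leq C\eps^{-d/2}\big(\eps+e^{-(2k-p\Lambda)T_\gamma}\big)~.
\end{equation}
In particular, if $k>2d\Lambda$,
\[ [R](A,B)=O(\eps^{1-d/2})\qquad\text{for}\quad
\gamma=\gamma_2:=\frac{k-2d\Lambda}{2(\Lambda+k)} ~.\]
\end{enumerate}
\end{theo}

Theorem 4.2 of \cite{CdV} concerns the two particular cases. It gives the bounds
$O(\eps^{\alpha-d/2})$ for $\alpha<2\gamma_1$ and $O(\eps^{\beta-d/2})$ for
$\beta<2\gamma_2$. Since $2\gamma_2<1$, it is contained in Theorem \ref{theo:main}.

We treat both estimates together, by setting
\[ \begin{array}{lll}
\text{Case 1:}& \cN(Q)=\eps^{d/2}\|Q\|_\HS, & p=0;\\[2pt]
\text{Case 2:}& \cN(Q)=\eps^{d/2}|[Q](A,B)|, & d<p<2k/\Lambda,\quad
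(A,B,\tau)\text{ generic}.
\end{array} \]
In both cases $c:=2k-p\Lambda$ is positive. In Definition \ref{defi:scale} we choose
$\delta<\frac12$ so that $\delta\geq\frac12-\gamma$ and, in Case 2, $\delta p\geq d/2$.
All the bounds below are locally uniform in $(A,B,\tau)$.

\subsection{An estimate which improves itself}

We start with three direct bounds.

\begin{lemm}\label{lemm:crude}
For $Q\in\Psi(\lambda)$:
\begin{itemize}
\item[\rm (i)] $\|\Gamma_\tau(Q)\|_\HS\leq C\eps^{-d/2}$;
\item[\rm (ii)] $\sup_{X\times X}|[\Gamma_\tau(Q)]|\leq C\eps^{-d}$;
\item[\rm (iii)] $|[\Omega(\tau)Q](A,B)|\leq C\eps^{-d/2}\lambda^d$ if $(A,B,\tau)$
is generic.
\end{itemize}
\end{lemm}
\begin{demo}
(i) follows from (A2) and $\|Q\|_\HS=O(\eps^{-d/2})$.

(ii) Let $r>d/2$ be a multiple of $m$. Dirac masses have norm $O(\eps^{-d/2})$ in
$\cH^{-r}$, so an operator which is $O(1)$ from $\cH^{-r}$ to $\cH^r$ has a kernel of
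size $O(\eps^{-d})$. By (F1) and (\ref{equ:sobolev}), $\Gamma_\tau(Q)$ is such an
operator.

(iii) Take the cutoff $\chi$ of Appendix B. By (F3) and (\ref{equ:sobolev}),
\[ [\Omega(\tau)Q](A,B)=\int_X[\Omega(\tau)\Op(\chi)](A,y)\,[Q](y,B)\,|dy|
+O(\eps^\infty)~.\]
The first factor is $O(\eps^{-d/2})$ for $y$ in a fixed neighbourhood of $B$, by
(F6). It is $O(\eps^{-d})$ everywhere, as in (ii). By (F1), the second factor has
$L^1$ norm $O(\lambda^d)$ and is $O(\eps^\infty)$ outside that neighbourhood.
\end{demo}

The bound (ii) is too large by a factor $\eps^{-d/2}$. The basic identity removes
this loss.

\begin{prop}\label{prop:apriori}
In both cases, $\cN(\Gamma_\tau(Q))\leq C\lambda^p$ for $Q\in\Psi(\lambda)$.
\end{prop}
\begin{demo}
Case 1 is Lemma \ref{lemm:crude}(i). In Case 2, consider for $\mu\geq0$ the statement
\[ (\ast_\mu)\qquad \cN(\Gamma_\tau(Q))=O(\eps^{-\mu}\lambda^p)\quad
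\text{for every family }Q\in\Psi(\lambda),\ 1\leq\lambda\leq\eps^{-\delta}.\]
By Lemma \ref{lemm:crude}(ii), $(\ast_{d/2})$ holds, and negligible operators
contribute $O(\eps^\infty)$.

Assume $(\ast_\mu)$ and let $a\in S(\lambda)$. Apply (\ref{equ:basic}) with the time
$T\geq0$ for which $\lambda_T=\eps^{-\delta}$. We bound the three terms using
(\ref{equ:sizes}) and the relation $e^{-2kt}\lambda_t^p=e^{-ct}\lambda^p$.
\begin{itemize}
\item By Lemma \ref{lemm:crude}(iii) and $d<p$, the first term contributes at most
\[ C\int_0^Te^{-2kt}\lambda_t^d\,dt\leq C\lambda^p ~.\]
\item By Lemma \ref{lemm:crude}(ii) and $\delta p\geq d/2$, the second contributes at
most
\[ Ce^{-2kT}\eps^{-d/2}\leq Ce^{-2kT}\lambda_T^p\leq C\lambda^p ~.\]
\item By $(\ast_\mu)$ and $\eps\lambda_t^2\leq\eps^{1-2\delta}$, the third contributes
at most
\[ C\int_0^T\eps\lambda_t^2\,e^{-2kt}\,\eps^{-\mu}\lambda_t^p\,dt
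\leq C\eps^{(1-2\delta)-\mu}\lambda^p ~.\]
\end{itemize}
So $(\ast_\mu)$ implies $(\ast_{\mu'})$ with $\mu'=\max\big(0,\mu-(1-2\delta)\big)$.
After finitely many steps we reach $(\ast_0)$.
\end{demo}

\subsection{Proof of Theorem \ref{theo:main}}

Write $T=T_\gamma$, so that $e^{\Lambda T}=\eps^{-(1/2-\gamma)}\leq\eps^{-\delta}$.
By Lemma \ref{lemm:transport}, $\pi\in S(e^{\Lambda T})$. This is the assertion about
$\pi$.

\medskip\noindent{\it Step 1: the source.} We claim that
\begin{equation}\label{equ:source}
\cN\big(C(\tau)-\Gamma_\tau(\Op(q))\big)=O(\eps)~.
\end{equation}
We use Proposition \ref{prop:apriori} with $\lambda=1$, at times $\tau+O(\eps)$. Put
$\kappa_\sigma=\int l_{\sigma+\theta}\,\overline{l_\theta}\,d\theta$. By (F3),
$K_\sigma-\Op(\kappa_\sigma)\in\eps\Psi(1)$. So in Lemma \ref{lemm:corr} we may
replace $K_\sigma$ by $\Op(\kappa_\sigma)$, with an error $O(\eps)$ for $\cN$.

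For $|\sigma|,|\theta|\leq2T_0$, the symbol $b=e^{i(\sigma-\theta)H_0}\kappa_\sigma$
lies in $S(1)$, and
\[ \frac{d}{d\theta}\,\Gamma_{\tau-\eps\theta}(\Op(b))
=i\,\Gamma_{\tau-\eps\theta}\big(\hat H\Op(b)-\Op(H_0b)\big)~.\]
The argument on the right is again in $\eps\Psi(1)$. Integrating from $\theta=0$ to
$\theta=\sigma$, we get
\[ \cN\Big(\Gamma_{\tau-\eps\sigma}(\Op(\kappa_\sigma))
-\Gamma_\tau\big(\Op(e^{i\sigma H_0}\kappa_\sigma)\big)\Big)=O(\eps)~.\]
Finally $\int e^{-i\sigma\omega}\kappa_\sigma\,d\sigma=|l|^2(\cdot,\omega)$, hence
$\int e^{i\sigma H_0}\kappa_\sigma\,d\sigma=q$. This proves (\ref{equ:source}).

\medskip\noindent{\it Step 2: the remainder.} Apply (\ref{equ:basic}) to
$a=q\in S(1)$. The first term on the right is $\Omega(\tau)\Op(\pi)$. We bound the
other two by (\ref{equ:sizes}) and Proposition \ref{prop:apriori}. Together with
(\ref{equ:source}), this gives
\[ \cN(R)\leq C\Big(\eps+e^{-cT}+\eps\int_0^Te^{(2\Lambda-c)t}\,dt\Big)~.\]
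If $c>2\Lambda$, the last term is $O(\eps)$. Otherwise it is at most
$\eps Te^{(2\Lambda-c)T}=\eps^{2\gamma}Te^{-cT}=O(e^{-cT})$. This proves
(\ref{equ:hs}) and (\ref{equ:point}).

\medskip\noindent{\it Step 3: the two particular cases.} For $\gamma=\gamma_1$ we have
$T=|\log\eps|/(2(\Lambda+k))$, so $e^{-2kT}=\eps^{2\gamma_1}\geq\eps$.

For $\gamma=\gamma_2$ we have $T=(2d+1)|\log\eps|/(2(\Lambda+k))$. Take $p=d+1$.
From $k>2d\Lambda$ we get $c>k$ and $k/(\Lambda+k)>\frac23$. Hence
$cT>\frac{2d+1}{3}|\log\eps|\geq|\log\eps|$, that is, $e^{-cT}<\eps$.

\medskip\noindent{\it Step 4: the size of the main term.} The upper bound follows from
(A2) and (F2). For the lower bound, differentiating
$\Omega(\tau-t)\Op(P_t\pi)\Omega^\star(\tau-t)$ in $t$ gives
\[ \Omega(\tau)\Op(\pi)\Omega^\star(\tau)
=\Op(P_\tau\pi)-\int_0^\tau\Omega(\tau-t)\,E(P_t\pi)\,\Omega^\star(\tau-t)\,dt ~.\]
For $0\leq t\leq\tau$ we have $P_t\pi\in S(e^{\Lambda T})$, so the integral has
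Hilbert--Schmidt norm $O(\eps^{2\gamma-d/2})$. Since $q\geq0$, we have
$P_\tau\pi\geq\int_\tau^{\tau+1}P_tq\,dt\geq0$ as soon as $T\geq1$. The middle
function does not depend on $\eps$, and it is not identically zero if
$\pi\not\equiv0$. By (F2), $\|\Op(P_\tau\pi)\|_\HS\geq C^{-1}\eps^{-d/2}$. As
$\Omega^\star(\tau)$ is bounded, the lower bound follows.\hfill$\square$

\begin{rem}
In \cite[Section 5.2]{CdV}, multi-component equations are reduced to blocks in which
$H_0$ is scalar, while $H_1$ and $l$ are matrices with $\Im H_1\leq-k$. We do not
revisit that reduction. The proof above applies to each such block, with
$Da=Va+i(H_1a-aH_1^\star)$, $P_t=e^{-tD}$, and $ll^\star$ in place of $|l|^2$.
\end{rem}

\section{Appendix A: facts about pseudodifferential operators}
{\it\small These facts belong to the standard calculus of the classes $S_\delta$,
$\delta<\frac12$; see \cite[Chap.~7]{DS} and \cite[Chaps.~4, 9 and 14]{Zw}. None of
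them involves the time evolution.}

\medskip
We identify functions with half-densities by means of $|dx|$, and put
\[ \Op(a)=\sum_j\chi_j\Op_j(\psi_ja)\chi_j ~.\]
Here $\Op_j$ is the Weyl quantisation in the $j$-th chart of a finite atlas,
$(\psi_j)$ is a subordinate partition of unity, and $\chi_j$ is a real cutoff in the
chart, equal to $1$ near the support of $\psi_j$. Symbols of degree $m$ are taken in
the usual coordinate invariant classes.\footnote{The classes $\Sigma_m$ of
\cite{CdV} are written without the gain of one degree for each $\xi$-derivative.
Where these larger classes give a calculus, for instance on a flat torus, the facts
below still hold and the proof is unchanged.} In every chart, the Weyl symbol of
$\hat H$ is $H_0+\eps H_1+O(\eps^2)$. In the following list, $Z$ may be any compact
set.

\begin{itemize}
\item[(F1)] An operator $Q\in\Psi(\lambda)$ is $O(1)$ from $\cH^{-r}$ to $\cH^r$ for
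every $r$. Integration by parts in $\xi$ gives, for every $N$,
\[ |[Q](x,y)|\leq C_N\,\eps^{-d}\Big(1+\frac{{\rm dist}(x,y)}{\eps\lambda}\Big)^{-N}.\]
\item[(F2)] For $a\in S(\lambda)$,
$(2\pi\eps)^d\|\Op(a)\|_\HS^2=\int|a|^2\,dx\,d\xi+o(1)$.
\item[(F3)] For $a,b\in S(1)$, the operators $\Op(a)\Op(b)^\star-\Op(a\bar b)$ and
$\hat H\Op(b)-\Op(H_0b)$ lie in $\eps\Psi(1)$. If $\chi\in C_c^\infty(T^\star X)$
equals $1$ near $Z$ and $Q\in\Psi(\lambda)$, then $Q-\Op(\chi)Q$ is negligible.
\item[(F4)] For $a\in S(\lambda)$,
\[ \frac i\eps\big(\hat H\Op(a)-\Op(a)\hat H^\star\big)
-\Op\big(\{H_0,a\}-2h_1a\big)\in\eps\lambda^2\,\Psi(\lambda)~.\]
\item[(F5)] For every integer $N\geq0$, the domain of $\hat H^N$ is $\cH^{Nm}$, and
$\|\hat H^Nv\|+\|v\|$ is equivalent to $\|v\|_{\cH^{Nm}}$, uniformly in $\eps$.
\end{itemize}

Let us recall why (F4) holds with this factor, uniformly in $\lambda$. For the $j$-th
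piece of $\Op(a)$, the Moyal product gives the leading symbol
$D(\psi_ja)=\psi_jDa+(V\psi_j)a$. The terms $\psi_jDa$ reassemble exactly into
$\Op(Da)$. The terms $(V\psi_j)a$ cancel at leading order, because $\sum\psi_j=1$.
Every other term, from the Moyal product or from a change of chart, has the form
$\eps^nL_na$, where $n\geq1$ and $L_n$ is a differential operator of order at most
$2n$. Such a term is supported in $Z$ and lies in $(\eps\lambda^2)^nS(\lambda)$, and
$\eps\lambda^2\leq\eps^{1-2\delta}$.

\section{Appendix B: the Green's function at a fixed time}
{\it\small We state the classical Van Vleck formula. Only the resulting upper bound
is used, and only in Lemma \ref{lemm:crude}(iii).}

\medskip
Suppose that $\Phi_\tau(B,\eta)$ lies over $A$. The points $A$ and $B$ are
{\it not conjugate} along this ray if the map which sends $\eta'\in T_B^\star X$ to
the base point of $\Phi_\tau(B,\eta')$ has an invertible differential at $\eta$.

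\begin{itemize}
\item[(F6)] Let $\chi\in C_c^\infty(T^\star X)$ and $\tau>0$. Suppose that $A$ and $B$
are not conjugate along any ray which starts in the support of $\chi$ and goes from
$B$ to $A$ in time $\tau$. Then, for $(x,y,t)$ in a fixed neighbourhood of
$(A,B,\tau)$,
\[ [\Omega(t)\Op(\chi)](x,y)=\eps^{-d/2}\sum_ja_j(x,y,t;\eps)\,
e^{iS_j(x,y,t)/\eps}+O(\eps^\infty)~.\]
The sum is finite, the phases $S_j$ are real, and the amplitudes $a_j$ are uniformly
bounded. In particular this kernel is $O(\eps^{-d/2})$.
\end{itemize}

See \cite{MF,Du} and \cite[Chap.~10]{Zw}. In the WKB construction, $H_1$ does not
affect the phase and enters only the linear transport equations, so it may be complex;
compare \cite[Section 4]{Sc} and \cite[Section 2.2]{No}. By Duhamel's formula and
(\ref{equ:sobolev}), the WKB parametrix differs from $\Omega(t)\Op(\chi)$ by a
negligible operator.

Conjugacy is a closed condition on $(B,\eta,\tau)$, and $Z$ is compact. So a generic
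triple remains generic if it is moved slightly and $Z$ is slightly enlarged. Hence the
generic triples form an open set, and near each of them (F6) applies with a cutoff
$\chi$ equal to $1$ near $Z$.

\end{document}
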